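\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\dN{{\rm d}_N}
\def\bd{{\mathbf d}}
\def\dist{{\rm dist}}

\title{Variational analysis of local and nonlocal Dirichlet problems\\ for manifold-valued maps in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study $p$-Dirichlet energies, $1<p<d$, and their convolution-type approximations, for maps into a compact manifold $N$ which are pinned at a point $o$ on the holes of a perforated domain. If the holes produce the strange term $\int|v|^p\,d\mu$ for scalar functions, the natural candidate for maps is $\int\dN(u,o)^p\,d\mu$. We prove that it is correct for all perforations if and only if $\pi_k(N)=0$ for $1\le k\le p-1$. It is correct for all perforations of a convex domain with finite $\mu$ if and only if $N$ is simply connected or $p\notin[2,d-1]$. In all remaining cases the $\Gamma$-limit may be nonlocal. We compute such limits for connected holes, and for circle-valued maps pinned on thin fibres, where a new length scale and a hidden integer-valued field appear.

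\section{Introduction}

Dirichlet problems in finely perforated domains are the basic model for an order parameter which is pinned on many small regions. For real-valued functions their asymptotic behaviour is known in full generality. After the periodic examples of Cioranescu and Murat \cite{CM}, it was proved by Dal Maso and Mosco \cite{DMo} for $p=2$, and by Dal Maso and Defranceschi \cite{DD} for general $p$, that for \emph{any} open sets $\Omega_n\subset\Omega\subset\rr^d$ a subsequence of the $p$-Dirichlet integrals on $W^{1,p}_0(\Omega_n)$ $\Gamma$-converges to
\begin{equation}\label{scalar}
\int_\Omega|\nabla v|^p\,dx+\int_\Omega|v|^p\,d\mu
\end{equation}
for some measure $\mu$. In particular the effect of the holes, the so-called strange term, is always local. Vector-valued problems with periodic holes were treated by Ansini and Braides \cite{AB}. Alicandro, Gelli and Leone \cite{AGL} extended this analysis to the convolution-type energies of \cite{AABPT}. For a periodic array of balls of radius $r$, they showed that local and nonlocal energies have the same limit when the range $\e$ of the interactions is much smaller than $r$. Discrete, critical and fractional counterparts are given in \cite{Fus,BF,Foc}.

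In these works the order parameter lies in a linear space. For magnets, superfluids and liquid crystals it lies in a compact manifold $N$, such as $S^2$, $S^1$ or $\mathbb{RP}^2$. Homogenization under this constraint has been studied for oscillating coefficients \cite{BM,GHS} and for Neumann holes \cite{BK1}, and effective potentials for liquid crystals with inclusions have been derived in unconstrained Ginzburg--Landau type models \cite{BK2,CZ}. We know of no counterpart of \eqref{scalar} for maps into $N$.

Our aim is to decide when such a counterpart holds. Suppose that the maps equal $o\in N$ on the holes. Near a hole the cheapest way from $u(x)$ to $o$ is a minimizing geodesic, so one expects the limit
\begin{equation}\label{expected}
\int_\Omega|\nabla u|^p\,dx+\int_\Omega\dN(u,o)^p\,d\mu ,
\end{equation}
where $\dN$ is the geodesic distance and $\mu$ is the measure in \eqref{scalar}. However, minimizing geodesics cannot be chosen continuously, and the holes may be complicated enough to detect this. We obtain two necessary and sufficient conditions, valid for both local and convolution-type energies.

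Theorem \ref{th:all} states that \eqref{expected} is the limit for every sequence of perforations exactly when $\pi_k(N)=0$ for $1\le k\le p-1$. Theorem \ref{th:finite} concerns the classical regime in which $\mu$ is finite, in a convex domain. There the higher homotopy groups play no role, and \eqref{expected} can fail exactly when $\pi_1(N)\neq0$ and $2\le p\le d-1$. This range contains the physical case $p=2$, $d=3$. In both theorems what fails is the locality of the limit, so no other density could repair the formula. For connected holes we identify the limit in Theorem \ref{th:cover}: the distance has to be measured on the universal cover.

The comparison between local and nonlocal energies changes as well. In Theorem \ref{th:fibres} we pin $S^1$-valued maps on a $\delta$-periodic family of fibres of critical radius $r$ in $\rr^3$, and we compute the limit for all $\e\ll r$. It depends on the limit of $r\delta^{-2}|\log\e|$. It agrees with the limit of the local energies only if this quantity diverges, which requires $\e$ to be doubly exponentially small in $\delta$.

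The main difficulty is the upper bound, since neither the holes nor the maps have any regularity. We use random homotopies from $u$ to $o$ which are Lipschitz only in the mean and whose mean speed is almost $\dN(u,o)$. The time variable is then replaced by a scalar corrector (Proposition \ref{key}). Averaging over translations goes back to Federer and Fleming. In the target we use it as Hardt, Kinderlehrer and Lin do \cite{HKL,HL}. In the domain our construction is related to the opening technique of Brezis and Li \cite{BL} and to the generic compositions of \cite{BPV}. The counterexamples combine the dipoles of \cite{BCL} with the stability of homotopy classes under weak convergence \cite{SU,W}. Fibres are a known source of nonlocal effects in high-contrast media \cite{BB}; here the medium is homogeneous and the cause is topological.

We restrict ourselves to isotropic energies and to a constant pinning value, for which explicit formulas are available. General integrands, general anchoring data, and the description of all nonlocal limits remain open.

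\section{Notation}

Throughout, $1<p<d$ and $\Omega\subset\rr^d$ is a bounded convex open set. The target $N\subset\rr^m$ is a smooth compact connected submanifold without boundary. Up to a translation $o=0$, and functions on $\Omega$ are extended by $0$. The distance $\dN$ is comparable to the Euclidean one. The nearest point projection $\Pi$ onto $N$ is smooth near $N$ and has operator norm $|D\Pi(y)|\le1+C\,\dist(y,N)$. For a map $u$ we set
$$h_u(x):=\dN(u(x),0).$$
All $\Gamma$-limits are taken in $L^p(\rr^d)$; see \cite{DM}. The constant $C$ may change from line to line and never depends on $n$.

A \emph{random map} depends in a jointly measurable way on a point of a probability space, which we omit from the notation. The expectation is $\EE$, and for random points $Y,Y'$ of $N$ we set
$$\bd(Y,Y'):=\big(\EE\,\dN(Y,Y')^p\big)^{1/p}.$$
A random map is \emph{Lipschitz in mean} if it is Lipschitz for $\bd$. The \emph{mean speed} of a random path is its Lipschitz constant for $\bd$. A \emph{grid of size $\lambda$} is a translate of the partition of $\rr^d$ into cubes of side $\lambda$, and $\Sigma$ denotes the union of their faces.

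\section{Setting of the problem and main results}

Let $\rho\geq0$ be a bounded radial kernel, supported in $B_1$, bounded away from zero near the origin, and such that $\int\rho(\xi)|\xi_1|^p\,d\xi=1$. We set
$$
\cE_\e(u):=\int_{B_1}\rho(\xi)\int_{\rr^d}\Big(\frac{\dN(u(x+\e\xi),u(x))}{\e}\Big)^p dx\,d\xi,
\qquad
\cE_0(u):=\int_{\rr^d}\|\nabla u\|^p\,dx,
$$
where $\|S\|^p:=\int\rho(\xi)|S\xi|^p\,d\xi$. For functions with values in a Euclidean space, $\dN$ is replaced by the Euclidean distance. Note that $\|a\otimes b\|=|a||b|$. We treat two frameworks at once.
\begin{itemize}
\item[({\bf L})] {\bf (local)} $\Omega_n\subset\Omega$ is open, $V_n:=W^{1,p}_0(\Omega_n)$ and $E_n:=\cE_0$. Here $\|\cdot\|$ may also be taken to be the Euclidean norm of matrices.
\item[({\bf NL})] {\bf (nonlocal)} $\Omega_n\subset\Omega$ is measurable, $V_n:=L^p(\Omega_n)$ and $E_n:=\cE_{\e_n}$, where $0<\e_n\to0$.
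\end{itemize}
Let $F_n(u):=E_n(u)$ if $u$ takes values in $N$ and has components in $V_n$, and $F_n(u):=+\infty$ otherwise. Let $S_n(v):=E_n(v)$ for $v\in V_n$, and $S_n(v):=+\infty$ otherwise. Our standing assumption concerns the scalar problem only.
\begin{itemize}
\item[({\bf S})] {\bf (scalar limit)} $S_n$ $\Gamma$-converges to the functional given by \eqref{scalar} on $W^{1,p}_0(\Omega)$ and by $+\infty$ elsewhere. Here $\mu$ is a nonnegative Borel measure on $\Omega$, possibly infinite, which vanishes on sets of zero $p$-capacity.
\end{itemize}
In case ({\bf L}) this always holds along a subsequence \cite{DD}. We define
$$
F_\mu(u):=\cE_0(u)+\int_\Omega\dN(u,0)^p\,d\mu\quad\hbox{if }u\in W^{1,p}_0(\Omega;N).
$$
This functional, and the limits in the theorems below, are $+\infty$ elsewhere. We call $F$ \emph{additive} if $F(u_1+u_2)=F(u_1)+F(u_2)$ for all $u_1,u_2\in W_0^{1,p}(\Omega;N)$ with $|u_1||u_2|=0$ a.e. Nonnegative integral functionals vanishing at $0$, such as $F_\mu$, are additive.

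\begin{theorem}[Arbitrary perforations]\label{th:all}
In each of the frameworks {\rm({\bf L})} and {\rm({\bf NL})} the following are equivalent:
\begin{itemize}
\item[(i)] $\pi_k(N)=0$ for every integer $1\le k\le p-1$;
\item[(ii)] $F_n$ $\Gamma$-converges to $F_\mu$ whenever {\rm({\bf S})} holds.
\end{itemize}
If (i) fails, there is a sequence satisfying {\rm({\bf S})} for which the $\Gamma$-limit of $F_n$ is not additive.
\end{theorem}

\begin{theorem}[Finite capacitary measure]\label{th:finite}
In each of the frameworks {\rm({\bf L})} and {\rm({\bf NL})} the following are equivalent:
\begin{itemize}
\item[(i)] $\pi_1(N)=0$, or $p<2$, or $p>d-1$;
\item[(ii)] $F_n$ $\Gamma$-converges to $F_\mu$ whenever {\rm({\bf S})} holds with $\mu(\Omega)<+\infty$.
\end{itemize}
If (i) fails, there is a sequence satisfying {\rm({\bf S})} with $\mu(\Omega)<+\infty$ for which the $\Gamma$-limit of $F_n$ is not additive.
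\end{theorem}

Let $\tilde N$ be the Riemannian universal cover of $N$, and fix $\tilde o\in\tilde N$ above $0$. If $p\geq2$, a $W^{1,p}$ map from a ball into $N$ has a $W^{1,p}$ lifting to $\tilde N$, unique up to a deck transformation \cite{BC}. Hence each $u\in W^{1,p}_0(\Omega;N)$ has a unique Sobolev lifting $\tilde u$ equal to $\tilde o$ outside $\Omega$. We set $\tilde h_u:={\rm d}_{\tilde N}(\tilde u,\tilde o)$. We also use a mild regularity condition.
\begin{itemize}
\item[({\bf R})] The interior of $\rr^d\setminus\Omega_n$ has positive upper density at each point of $\rr^d\setminus\Omega_n$.
\end{itemize}

\begin{theorem}[Connected perforations]\label{th:cover}
Consider {\rm({\bf L})} with $p\geq2$. Assume {\rm({\bf S})} and {\rm({\bf R})}, and let the interior of $\rr^d\setminus\Omega_n$ be connected. Suppose that $\mu\le C\,dx$, or that both $\mu(\Omega)$ and $\pi_1(N)$ are finite. Then
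$$
\Gamma\hbox{-}\lim_{n}F_n(u)=\cE_0(u)+\int_\Omega{\rm d}_{\tilde N}(\tilde u,\tilde o)^p\,d\mu .
$$
\end{theorem}

For the last result let $d=3$, $p=2$, $N=S^1\subset\mathbb C$, with pinning value $o=1$. Write $x=(x',z)$ and take
$$
\Omega=A\times(0,1),\qquad\Omega_n=\{x\in\Omega:\ \dist(x',\delta_n\ZZ^2)>r_n\}.
$$
We assume that $\delta_n\to0$ and
\begin{equation}\label{scales}
\frac{2\pi}{\delta_n^2\log(1/r_n)}\to\beta\in(0,+\infty),\qquad\frac{\e_n}{r_n}\to0,\qquad
\kappa_n:=\frac{4\pi^2r_n|\log\e_n|}{\delta_n^2}\to\kappa\in[0,+\infty].
\end{equation}
For $\vartheta\in L^2(0,1)$ we set, with the convention $\infty\cdot0=0$,
$$
\Phi_\kappa(\vartheta):=\inf\Big\{\beta\int_0^1|\vartheta-2\pi k|^2dz+\kappa\,{\rm Var}(k;\rr)\Big\},
$$
where $k$ ranges over the step functions $\rr\to\ZZ$ vanishing outside $(0,1)$.

\begin{theorem}[Thin fibres]\label{th:fibres}
Consider {\rm({\bf NL})} under \eqref{scales}. Then, for $u=e^{i\theta}$ with $\theta\in H^1_0(\Omega)$,
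$$
\Gamma\hbox{-}\lim_nF_n(u)=\int_\Omega|\nabla\theta|^2dx+\int_A\Phi_\kappa(\theta(x',\cdot))\,dx'.
$$
\end{theorem}

\section{Preliminary results}

\noindent{\bf Capacity}
\smallskip

\noindent We identify Sobolev functions with their precise representatives. Quasi every point is a Lebesgue point, strong convergence implies convergence quasi everywhere along a subsequence, and $W^{1,p}_0(\Omega_n)$ consists of the functions vanishing quasi everywhere outside $\Omega_n$; see \cite{EG,HKM}. We use three consequences.
\begin{itemize}
\item[(C1)] If $|w|\le C|v|$ with $v\in V_n$, and $w\in W^{1,p}(\rr^d)$ in case ({\bf L}), then $w\in V_n$.
\item[(C2)] If $\Omega_n$ is open and ({\bf R}) holds, a Sobolev function vanishing a.e.\ in the interior of $\rr^d\setminus\Omega_n$ belongs to $W^{1,p}_0(\Omega_n)$.
\item[(C3)] Let $v_j\to v$ in $W^{1,p}$. If $\mu\le C\,dx$, or if $\mu$ is finite and the $v_j$ are equibounded, then $\int|v_j|^pd\mu\to\int|v|^pd\mu$.
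\end{itemize}

\noindent{\bf A singular retraction}
\smallskip

\noindent The next statement is contained in \cite[Lemma 6.1]{HL}.

\begin{lemma}\label{HL}
If $\pi_k(N)=0$ for $1\le k\le p-1$, there is $P\in W^{1,p}_{\rm loc}(\rr^m;N)$ which is Lipschitz near $N$ and is the identity on $N$.
\end{lemma}

\noindent{\bf Energies on small sets}
\smallskip

\noindent We write $E_n(w)=\int_Xe_n(w)^p$. In case ({\bf L}), $X=\rr^d$ and $e_n(w)=\|\nabla w\|$. In case ({\bf NL}), $X=\rr^d\times B_1$ carries the measure $\rho(\xi)\,dx\,d\xi$, and $e_n(w)$ is the difference quotient in the definition of $\cE_{\e_n}$. Given $G_n\subset\rr^d$, we set $\hat G_n:=G_n$ in the first case and
$$\hat G_n:=\{(x,\xi):\ x\in G_n\ \hbox{ or }\ x+\e_n\xi\in G_n\}$$
in the second. The measure of $\hat G_n$ is at most $C|G_n|$.

\begin{lemma}\label{small}
Let $|G_n|\to0$. The following holds for maps with values in $N$ or in a Euclidean space.
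\begin{itemize}
\item[(i)] If $w\in W^{1,p}(\rr^d)$, then $E_n(w)\le\cE_0(w)$ and $\int_{\hat G_n}e_n(w)^p\to0$.
\item[(ii)] If $w_n\to w$ in $L^p$ and $\sup_nE_n(w_n)<+\infty$, then $w\in W^{1,p}(\rr^d)$ and
$$\liminf_n\int_{X\setminus\hat G_n}e_n(w_n)^p\geq\cE_0(w).$$
\end{itemize}
\end{lemma}

\begin{proof}
We consider ({\bf NL}), the other case being simpler. For (i) we use $e_n(w)^p\le\int_0^1|\nabla w(x+t\e_n\xi)\xi|^pdt$. The right-hand sides are equi-integrable and have integral $\cE_0(w)$.

For (ii), the quotients $D_n=(w_n(x+\e_n\xi)-w_n(x))/\e_n$ satisfy $|D_n|\le e_n(w_n)$. Testing them with smooth functions shows that $w\in W^{1,p}$ and $D_n\rightharpoonup\nabla w(x)\xi$ in $L^p(X)$. The functions $\chi_{X\setminus\hat G_n}D_n$ have the same weak limit, and the norm is weakly lower semicontinuous.
\end{proof}

\section{Recovery sequences from random homotopies}

Random translations turn Sobolev maps into maps which are Lipschitz in mean. Indeed, if $\nabla W\in L^p(\rr^j)$ and $b$ is uniformly distributed in a bounded open set $B$, then
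\begin{equation}\label{transl}
\EE|W(y+b)-W(y'+b)|^p\le|B|^{-1}\|\nabla W\|^p_{L^p}\,|y-y'|^p,
\end{equation}
and a local version holds for $W\in W^{1,p}_{\rm loc}$. The next lemma goes in the opposite direction.

\begin{lemma}\label{chain}
Let $w$ be a random map from an open set $O\subset\rr^d$ into $N$. Let $z\in W^{1,p}_{\rm loc}(O)$ and $g\in W^{1,p}_{\rm loc}(O;\rr^j)$, and assume
$$\bd(w(x),w(x'))\le|z(x)-z(x')|+|g(x)-g(x')|\quad\hbox{for }x,x'\in O.$$
Then $w\in W^{1,p}_{\rm loc}(O;N)$ almost surely, and $(\EE\|\nabla w\|^p)^{1/p}\le|\nabla z|+d\,|\nabla g|$ a.e.\ in $O$.
\end{lemma}

\begin{proof}
On compact subsets of $O$, the difference quotients of $w$ are bounded in $L^p$ of the product space. Their weak limits are almost surely the weak derivatives of $w$. Weak lower semicontinuity on each measurable subset of $O$ gives $(\EE|\partial_ew|^p)^{1/p}\le|\partial_ez|+|\partial_eg|$ a.e. This holds simultaneously for a countable dense set of directions $e$, hence for all $e$. At a given point choose an orthonormal basis with $\nabla z$ parallel to $e_1$, and use $\|\nabla w\|\le\sum_i|\partial_{e_i}w|$.
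\end{proof}

\begin{proposition}\label{key}
Assume {\rm({\bf S})}. Let $u\in W^{1,p}_0(\Omega;N)$, let $0\le\phi\in W^{1,p}_0(\Omega)\cap L^p(\mu)$, and let $\sigma,\eta,L>0$. Suppose that a random map $\Psi:\rr^d\times[0,+\infty)\to N$ satisfies
\begin{itemize}
\item[(a)] $\Psi(x,t)=0$ if $t\geq\phi(x)-\sigma$;
\item[(b)] $\bd(\Psi(x,t),\Psi(x,t'))\le L|t-t'|$;
\item[(c)] $\bd(\Psi(x,t),\Psi(x',t))\le C(|x-x'|+|u(x)-u(x')|)$;
\item[(d)] almost surely $\Psi(\cdot,0)\in W^{1,p}$, $\|\Psi(\cdot,0)-u\|_{L^p}\le\eta$ and $\cE_0(\Psi(\cdot,0))\le L^p\cE_0(u)$.
\end{itemize}
Then there are maps $u_n$ such that
\begin{equation}\label{keyconcl}
\limsup_n\|u_n-u\|_{L^p}\le\eta,\qquad\limsup_nF_n(u_n)\le L^p\Big(\cE_0(u)+\int\phi^p\,d\mu\Big).
\end{equation}
If $p>d-1$, the following weaker assumption suffices. For some $\lambda>0$ and every grid of size $\lambda$ there is such a $\Psi$, with $\phi$ and the constants independent of the grid, but with (c) required only when $t=0$ or when $x,x'$ lie in the same cube.
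\end{proposition}

\begin{proof}
{\bf Step 1.} Let $v_n\in V_n$ be a recovery sequence for $\phi$, and set
$$z_n:=(\phi-v_n-\sigma/2)^+,\qquad G_n:=\{z_n>0\}.$$
Then $|G_n|\to0$. By ({\bf S}) and Lemma \ref{small}(ii), $\limsup_n\int_{\hat G_n}e_n(v_n)^p\le\int\phi^pd\mu$. Since $e_n(z_n)\le e_n(v_n)+e_n(\phi)$, Lemma \ref{small}(i) gives
\begin{equation}\label{zn}
\limsup_n\int_{\hat G_n}e_n(z_n)^p\le\int\phi^p\,d\mu .
\end{equation}
Consider the random map $u_n(x):=\Psi(x,z_n(x))$. By (b) and (c),
\begin{equation}\label{pair}
\bd(u_n(x),u_n(x'))\le L|z_n(x)-z_n(x')|+C(|x-x'|+|u(x)-u(x')|).
\end{equation}
In case ({\bf L}), Lemma \ref{chain} shows that $u_n$ is almost surely a Sobolev map. Where $v_n\le\sigma/2$ we have $z_n\geq\phi-\sigma$, hence $u_n=0$. Thus $|u_n|\le C|v_n|$, and $u_n$ is almost surely admissible by (C1).

Outside $\hat G_n$ we have $e_n(u_n)=e_n(\Psi(\cdot,0))$. Hence (d), \eqref{pair} and Lemmas \ref{small}(i) and \ref{chain} yield
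\begin{equation}\label{mean}
\EE\,F_n(u_n)\le L^p\cE_0(u)+\int_{\hat G_n}\big(L\,e_n(z_n)+C+C\,e_n(u)\big)^p .
\end{equation}
The norm of $C+C\,e_n(u)$ in $L^p(\hat G_n)$ tends to $0$, and $\|u_n-\Psi(\cdot,0)\|_{L^p}^p\le C|G_n|$. For each $n$ we select a realization whose energy does not exceed the mean. Then \eqref{zn} gives \eqref{keyconcl}.

\smallskip\noindent{\bf Step 2.} Let now $p>d-1$, and put $w_n:=\phi-v_n$. In case ({\bf L}) let $\bar w_n:=w_n$. In case ({\bf NL}) let $\bar w_n$ be the mollification of $w_n$ at scale $c\,\e_n$, with $c$ small. By Jensen's inequality $g_n:=|\nabla\bar w_n|^p+\e_n^{-p}|w_n-\bar w_n|^p$ is then bounded in $L^1$.

Averaging over translations, we find grids of size $\lambda$, with faces $\Sigma_n$, such that $\bar w_n$ is a Sobolev function on each hyperplane of $\Sigma_n$ and
$$
\int_{\Sigma_n}|\nabla\bar w_n|^p\le C,\qquad\int_{\Sigma_n}|\bar w_n|^p\to0,\qquad\hbox{and, in case ({\bf NL}),}\quad\int_{\Sigma_n+B_{\e_n}}g_n\,dx\le C\e_n .
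$$
Since $p>d-1$, Morrey's inequality gives $|\bar w_n|<\sigma/2$ on $\Sigma_n$ for large $n$. Define $u_n$ as in Step 1, using the map $\Psi$ of this grid. Then \eqref{pair} holds within each cube. For points in different cubes, passing through $t=0$ gives
\begin{equation}\label{cross}
\bd(u_n(x),u_n(x'))\le L\,(z_n(x)+z_n(x'))+C(|x-x'|+|u(x)-u(x')|).
\end{equation}

In case ({\bf L}), $z_n\chi_Q\in W^{1,p}(\rr^d)$ for every cube $Q$. Lemma \ref{chain} with $g=C(x,u,(z_n\chi_Q)_Q)$ shows that $u_n\in W^{1,p}(\rr^d)$. The same lemma in each cube gives \eqref{mean}.

In case ({\bf NL}), we have $z_n\le|w_n-\bar w_n|+(\bar w_n-\sigma/2)^+$, and the last function vanishes on $\Sigma_n$. By Poincar\'e's inequality in the slabs around the hyperplanes,
$$\e_n^{-p}\int_{\Sigma_n+B_{\e_n}}z_n^p\,dx\le C\int_{\Sigma_n+B_{\e_n}}g_n\,dx\to0 .$$
Interacting points in different cubes both lie in $\Sigma_n+B_{\e_n}$. So \eqref{cross} adds to the bracket in \eqref{mean} a function tending to $0$ in $L^p(X)$. We conclude as before.
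\end{proof}

\section{Supporting results}

In this section we assume ({\bf S}).

\subsection{A lower bound}

\begin{proposition}\label{lower}
Let $u_n\to u$ in $L^p$ with $\sup_nF_n(u_n)<+\infty$. Let $0\le h_n\in V_n$ satisfy $h_n\to h$ in $L^p$ and $e_n(h_n)\le e_n(u_n)$. Then $u\in W^{1,p}_0(\Omega;N)$ and
$$\liminf_nF_n(u_n)\geq\cE_0(u)+\int h^p\,d\mu .$$
\end{proposition}

\begin{proof}
By Lemma \ref{small}(ii), $u$ and $h$ are Sobolev functions, and they vanish outside $\Omega$. Choose $0<\eta_n\to0$ so slowly that $G_n:=\{h_n<h-\eta_n\}$ satisfies $|G_n|\to0$. The functions $v_n:=\min\{h_n,(h-\eta_n)^+\}$ belong to $V_n$ and converge to $h$. We have $e_n(v_n)\le e_n(h)$ outside $\hat G_n$, and $e_n(v_n)\le\max\{e_n(h),e_n(h_n)\}$ everywhere. Therefore
$$S_n(v_n)\le\cE_0(h)+\int_{\hat G_n}e_n(u_n)^p .$$
By ({\bf S}), $\liminf_n\int_{\hat G_n}e_n(u_n)^p\geq\int h^pd\mu$. We add the estimate of Lemma \ref{small}(ii) on $X\setminus\hat G_n$.
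\end{proof}

\subsection{Averaging in the target}

\begin{proposition}\label{uppertarget}
If $\pi_k(N)=0$ for $1\le k\le p-1$, then $\Gamma\hbox{-}\limsup_nF_n\le F_\mu$.
\end{proposition}

\begin{proof}
Let $F_\mu(u)<+\infty$ and $0<\eta<1$. We build $\Psi$ by composing three maps.

\smallskip\noindent\emph{A random retraction.} Let $P$ be as in Lemma \ref{HL} and fix a small $s>0$. Let $\zeta$ be a cut-off function between $N+B_s$ and $N+B_{2s}$, and let $b$ be uniform in $B_s\subset\rr^m$. Then
$$P_b(y):=\Pi\big(\zeta(y)y+(1-\zeta(y))P(y+b)\big)$$
is well defined and equals $\Pi$ on $N+B_s$. By \eqref{transl} it is Lipschitz in mean on bounded sets.

\smallskip\noindent\emph{A collapsing map.} There is $\Lambda:N\to N$ which is $(1+\eta)$-Lipschitz for $\dN$, satisfies $|\Lambda(y)-y|\le\eta$, and vanishes near $0$. To obtain it, take normal coordinates on a small ball of radius $R$ about $0$ and replace the radius $t$ by $R(t-\tau)^+/(R-\tau)$, with $\tau\ll R$.

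\smallskip\noindent\emph{An interpolation of geodesics.} Let $0<\sigma<1$. Take a Lipschitz partition of unity $\{\psi(\cdot-q)\}_{q\in\sigma\ZZ^m}$ of $\rr^m$, with $\psi$ supported in $[-\sigma,\sigma]^m$ and equal to $1$ on a cube of side $(1-\sigma)\sigma$. For each $q$ choose a nearest point $y_q\in N$. Let $\gamma_q$ be a unit speed minimizing geodesic from $y_q$ to $0$, extended by $0$ after its arrival. With $a$ uniform in $[0,\sigma]^m$ and independent of $b$, set
$$Y_a(y,t):=y+\sum_q\psi(y-a-q)\,(\gamma_q(t)-y_q),\qquad y\in N,\ t\geq0 .$$
Only indices with $|y_q-y|\le C\sigma$ contribute. With $C$ independent of $\sigma$, we deduce:
\begin{itemize}
\item $Y_a(y,0)=y$, $|Y_a|\le C$, and $Y_a$ is $1$-Lipschitz in $t$;
\item $|Y_a(y,t)|\le C\sigma$ if $t\geq\dN(y,0)-\sigma$;
\item for each $y$, with probability at least $1-m\sigma$ the sum has a single term, and then the whole path $Y_a(y,\cdot)$ stays within $C\sigma$ of $N$.
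\end{itemize}
Moreover $Y_a$ is Lipschitz in $y$, with a constant depending on $\sigma$ but not on $a$ or $t$.

\smallskip
Define $\Psi(x,t):=\Lambda(P_b(Y_a(u(x),t)))$. For small $\sigma$, condition (a) holds with $\phi=h_u$. Condition (c) is clear, and $\Psi(\cdot,0)=\Lambda\circ u$. We distinguish whether or not the sum has a single term, and integrate first in $b$. This gives
$$\bd(\Psi(x,t),\Psi(x,t'))^p\le(1+\eta)^p\big((1+C\sigma)^p+C\sigma\big)|t-t'|^p .$$
For small $\sigma$, Proposition \ref{key} therefore applies with $L=1+2\eta$ and with $\eta|\Omega|^{1/p}$ in place of $\eta$. We let $\eta\to0$.
\end{proof}

\subsection{Averaging in the domain}

When $\mu$ is finite, translating $u$ has little effect on the strange term. This allows us to dispense with the retraction.

\begin{proposition}\label{upperdomain}
Let $\mu(\Omega)<+\infty$ and $u\in W^{1,p}_0(\Omega;N)$. Then
$$\Gamma\hbox{-}\limsup_nF_n(u)\le\cE_0(u)+\int h^p\,d\mu$$
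in each of the following cases:
\begin{itemize}
\item[(i)] $p>d-1$ and $h=h_u$;
\item[(ii)] $p\geq2$, $h=\tilde h_u$, and either $h$ is bounded or $\mu\le C\,dx$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1 (translations).} We may assume $0\in\Omega$. We replace $u$ by $u(\cdot/t)$ with $t\uparrow1$, and use (C3) and the lower semicontinuity of the $\Gamma$-limsup. Thus we may assume that $u$ and $h$ vanish outside a compact convex set $K$ with $0\in K\subset\Omega$.

Fix $0<\eta<1/2$. Let $a$ be uniform in $B_\tau$ and set
$$u_a:=u(\cdot+a),\qquad\bar h(x):=(\EE\,h(x+a)^p)^{1/p}.$$
By \eqref{transl}, $u_a$ is Lipschitz in mean and $\bar h$ is Lipschitz, with a constant $C_\tau$. By Fubini's theorem and (C3), we can fix $\tau$ so small that $K':=K+\overline B_\tau\subset\Omega$ and
\begin{equation}\label{hbar}
\|u_a-u\|_{L^p}\le\eta\ \hbox{ for all }a,\qquad\|\bar h\|_{L^p(\mu)}\le\|h\|_{L^p(\mu)}+\eta .
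\end{equation}
Let $\zeta\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $K'$. Fix $\lambda$ such that $C_\tau\sqrt d\,\lambda\le\eta^2$ and $\zeta=1$ on every cube of side $\lambda$ meeting $K'$. Put $L:=1/(1-\eta)$.

We shall construct a random map $H:\rr^d\times[0,1]\to N$ and a Lipschitz function $\psi\geq\eta$ with the following properties:
\begin{itemize}
\item $H(\cdot,0)=u_a$, $H(\cdot,1)=0$, and $H(x,\cdot)=0$ if $\zeta(x)<1$;
\item $H(x,\cdot)$ has mean speed at most $L\psi(x)$;
\item $H$ is Lipschitz in mean. In case (i) this is required only on each cube of a given grid, uniformly with respect to the grid.
\end{itemize}
Then Proposition \ref{key} applies with
\begin{equation}\label{psidef}
\Psi(x,t):=H\big(x,\min\{1,t/\psi(x)\}\big),\qquad\phi:=\zeta\,(\psi+\eta),\qquad\sigma:=\eta .
\end{equation}

\noindent{\bf Step 2 (case (i)).} Take any grid of size $\lambda$, and let $x$ lie in the cube with centre $q$. For $t\le\eta$ set $H(x,t):=u_a(x+\frac t\eta(q-x))$. The mean speed is at most $\eta$. For $t\in[\eta,1]$ let $H(x,\cdot)$ follow at constant speed a measurably chosen minimizing geodesic from $u_a(q)$ to $0$. The mean speed is at most $L\bar h(q)\le L(\bar h(x)+\eta)$. So we can take $\psi=\bar h+\eta$. By \eqref{hbar} and \eqref{psidef},
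\begin{equation}\label{phinorm}
\|\phi\|_{L^p(\mu)}\le\|h\|_{L^p(\mu)}+C\eta ,
\end{equation}
with $C$ depending only on $\mu(\Omega)$. The claim follows as $\eta\to0$.

\smallskip\noindent{\bf Step 3 (a first homotopy in case (ii)).} Set
$$U(x,t):=u(x)\ \hbox{ for }t\le0,\qquad U(x,t):=u\Big(\frac x{1-t}\Big)\ \hbox{ for }0<t<1,\qquad U(x,t):=0\ \hbox{ for }t\geq1 .$$
For $0<t<1$ we have $\int|\nabla_{x,t}U|^pdx\le C(1-t)^{d-p}$, and $t\mapsto U(\cdot,t)$ is continuous in $L^p$. Hence $U\in W^{1,p}_{\rm loc}(\rr^{d+1};N)$, and $U(x,\cdot)=0$ for $x\notin K$. Let $b$ be uniform in $(-1,1)$ and independent of $a$. By \eqref{transl},
$$H_0(x,t):=U(x+a,3t-1+b),\qquad t\in[0,1],$$
is Lipschitz in mean. It joins $u_a$ to $0$ and vanishes for $x\notin K'$.

For a path $\gamma$, let $\ell(\gamma)$ be the least length in its homotopy class with fixed ends. The maps $u$ and $\tilde u$ are absolutely continuous along almost every ray from the origin, away from the origin. So, for each $x$, the path $H_0(x,\cdot)$ is almost surely absolutely continuous and lifts to a path from $\tilde u(x+a)$ to $\tilde o$. Thus
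\begin{equation}\label{class}
\ell(H_0(x,\cdot))=h(x+a)\quad\hbox{almost surely.}
\end{equation}

\noindent{\bf Step 4 (shortening one path).} Fix $q\in\rr^d$ and let $\gamma:=H_0(q,\cdot)$. We claim that there is a random homotopy $Z_q(s,t)$, $(s,t)\in[0,1]^2$, with fixed ends and Lipschitz in mean, such that $Z_q(0,\cdot)=\gamma$ and $Z_q(1,\cdot)$ has mean speed at most $\bar h(q)+\eta$. If $q\notin K'$ we take $Z_q=0$.

Otherwise, let $\{\gamma_j\}$ be a sequence of Lipschitz paths in $N$ ending at $0$ which is uniformly dense among the continuous ones. Let $Z^j$ be a Lipschitz homotopy with fixed ends from $\gamma_j$ to a path of constant speed $\ell(\gamma_j)$. Given a small $\iota>0$, let $j$ be the first index with $\|\gamma-\gamma_j\|_\infty<\iota$; it is a random variable.

The random variables $|\dot\gamma(t)|^p=3^p|\partial_tU(q+a,3t-1+b)|^p$, $t\in[0,1]$, are equi-integrable. Indeed $\partial_tU\in L^p(\rr^{d+1})$ and $(a,b)$ has a bounded density. Hence there is $J$ such that
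\begin{equation}\label{ui}
\EE\big[\chi_{\{j>J\}}|\dot\gamma(t)|^p\big]\le\iota^p\quad\hbox{for a.e. }t .
\end{equation}
If $j>J$ we set $Z_q(s,t):=\gamma(t)$. If $j\le J$ we write $f:=\gamma-\gamma_j$ and set
$$Z_q(s,t):=\Pi\big(Z^j(s,t)+(1-s)f(t)+s(1-t)f(0)\big).$$
Then $Z_q(0,t)=\gamma(t)$, $Z_q(s,0)=\gamma(0)$ and $Z_q(s,1)=0$. Only finitely many $Z^j$ occur, so
$$|Z_q(s,t)-Z_q(s',t')|\le C(|s-s'|+|t-t'|+|\gamma(t)-\gamma(t')|),$$
and $Z_q$ is Lipschitz in mean. If $j\le J$, the speed of $Z_q(1,\cdot)$ is at most
$$(1+C\iota)(\ell(\gamma_j)+\iota)\le(1+C\iota)(\ell(\gamma)+C\iota),$$
where $C$ now depends only on $N$. For small $\iota$ the claim follows from \eqref{class} and \eqref{ui}.

\smallskip\noindent{\bf Step 5 (gluing).} Choose a grid of size $\lambda$ with $\mu(\Sigma)=0$. Put $\varrho(x):=\dist(x,\Sigma)$ and let $\nu>0$ be small. On the cube with centre $q$ define
$$T(x):=x+\min\{1,\varrho(x)/\nu\}\,(q-x).$$
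The map $T$ is Lipschitz on $\rr^d$, and $T(x)=q$ if $\varrho(x)\geq\nu$. With $t^*:=(t-\eta)/(1-\eta)$, set
$$
H(x,t):=\begin{cases}
u_a\big(x+\frac t\eta(T(x)-x)\big)&\hbox{if }t\le\eta,\\[2pt]
H_0(T(x),t^*)&\hbox{if }t\geq\eta,\ \varrho(x)\le\nu,\\[2pt]
Z_q\big(\min\{1,\varrho(x)/\nu-1\},t^*\big)&\hbox{if }t\geq\eta,\ \varrho(x)\geq\nu .
\end{cases}
$$
The definitions agree on the common boundaries. Hence $H$ is Lipschitz in mean, joins $u_a$ to $0$, and vanishes on the cubes not meeting $K'$.

The mean speed of $H(x,\cdot)$ is at most $L(\bar h(x)+2\eta)$ if $\varrho(x)\geq2\nu$. For every $x$ it is bounded by a constant $M$ which does not depend on $\nu$, since $H_0$ and the finitely many nonzero $Z_q$ do not. We may therefore take
$$\psi:=\bar h+2\eta+M(3-\varrho/\nu)^+ .$$
As $\nu\to0$ we have $\mu(\{\varrho<3\nu\})\to0$. So \eqref{phinorm} holds for small $\nu$, and we conclude as in Step 2.
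\end{proof}

\section{Proof of Theorems \ref{th:all}, \ref{th:finite} and \ref{th:cover}}

\noindent{\bf Step 1 (sufficiency).} Proposition \ref{lower} with $h_n=h_{u_n}$ gives $\Gamma\hbox{-}\liminf_nF_n\geq F_\mu$ for every $N$. Under condition (i) of Theorem \ref{th:all}, the opposite inequality is Proposition \ref{uppertarget}. That condition is void for $p<2$, so this also settles the case $p<2$ of Theorem \ref{th:finite}. For $p>d-1$ we use Proposition \ref{upperdomain}(i). If $p\geq2$ and $\pi_1(N)=0$, then $\tilde h_u=h_u$ and we use Proposition \ref{upperdomain}(ii).

\medskip\noindent{\bf Step 2 (Theorem \ref{th:cover}).} The upper bound is Proposition \ref{upperdomain}(ii), since $\tilde N$ is compact when $\pi_1(N)$ is finite.

Let $u_n\to u$ with bounded energy. The gradient of $\tilde u_n$ vanishes in the connected interior of $\rr^d\setminus\Omega_n$, so $\tilde u_n=\tilde o$ there. By (C2), $\tilde h_{u_n}\in V_n$. Since the covering is a local isometry, $e_n(\tilde h_{u_n})\le e_n(u_n)$. By the theorems of Poincar\'e and Rellich, each subsequence of $\tilde u_n$ has a further subsequence converging in $L^p$. The limit is a Sobolev lifting of $u$ equal to $\tilde o$ outside $\Omega$, so it is $\tilde u$. Hence $\tilde h_{u_n}\to\tilde h_u$, and Proposition \ref{lower} gives the lower bound.

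This argument also shows that the formula of Theorem \ref{th:cover} holds at each $u$ with bounded $\tilde h_u$, for every $N$ and every finite $\mu$.

\medskip\noindent{\bf Step 3 (necessity in Theorem \ref{th:finite}, local case).} Let $\pi_1(N)\neq0$ and $2\le p\le d-1$. Write $x=(x',x_d)$, let $\delta_n\to0$, and fix a large $\beta$. Points have zero $p$-capacity in $\rr^{d-1}$. So we can choose $r_n$ such that the capacity of $B_{r_n}$ in $B_{\delta_n/4}\subset\rr^{d-1}$ equals $\beta\delta_n^{d-1}$. Set
$$\Omega_n:=\{x\in\Omega:\ \dist(x',\delta_n\ZZ^{d-1})>r_n\}.$$
Condition ({\bf R}) holds, and the interior of the complement is connected. Along a subsequence ({\bf S}) holds and $F_n$ has a $\Gamma$-limit $F$.

We check that $0<\mu(\Omega)<+\infty$. The periodic capacitary potentials $w_n(x')$ satisfy $\int_\Omega|\nabla w_n|^p\le C\beta$ and tend to $0$ in $L^p(\Omega)$. For $v\in C_c^\infty(\Omega;[0,1])$, testing ({\bf S}) with $\min\{v,1-w_n\}$ gives $\int v^pd\mu\le C\beta$. So $\mu$ is finite. Next, suppose that $v$ vanishes on $B_{r_n}$ and has mean $\bar v$ on the periodicity cell $Q\subset\rr^{d-1}$. Testing the capacity with a cut-off of $\bar v-v$ gives $\beta\delta_n^{d-1}|\bar v|^p\le C\int_Q|\nabla v|^p$. Hence $\beta\int|v|^p\le C(d,p)S_n(v)$ for large $n$. If $\beta$ is large this excludes $\mu=0$.

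Pick a ball $B$ with $\mu(B)>0$ and $4B\subset\Omega$. Let $\gamma:[0,\ell]\to N$ be the projection of a unit speed minimizing geodesic from $\tilde o$ to another point above $0$. Let $\phi_1/\ell$ be a cut-off function between $2B$ and $3B$, and let $\phi_2/\ell$ be one between $B$ and $2B$. The maps $u_1:=\gamma(\phi_1)$ and $u_2:=\gamma(\ell-\phi_2)$ satisfy $|u_1||u_2|=0$ and $u_1+u_2=\gamma(\phi_1-\phi_2)$. Moreover
$$\tilde h_{u_1}=\phi_1,\qquad\tilde h_{u_2}=\phi_2,\qquad\tilde h_{u_1+u_2}=\phi_1-\phi_2 .$$
By Step 2,
$$F(u_1)+F(u_2)-F(u_1+u_2)=\int\big(\phi_1^p+\phi_2^p-(\phi_1-\phi_2)^p\big)\,d\mu\geq2\ell^p\mu(B)>0 .$$

\noindent{\bf Step 4 (necessity in Theorem \ref{th:all}, local case).} Let $\pi_k(N)\neq0$ with $1\le k\le p-1$, so that $k\le d-2$. Put $D:=(1,2)^k$. Choose Lipschitz maps $\gamma_1,\gamma_2:\rr^k\to N$ with disjoint compact supports in $D$, representing a nontrivial class and its inverse. There is a Lipschitz map $Z:\rr^k\times\rr\to N$ such that $Z(\cdot,t)=0$ for $t\le2$, $Z(\cdot,t)=\gamma_1+\gamma_2$ for $t\geq3$, and all the $Z(\cdot,t)$ are supported in a fixed compact subset of $D$.

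For $y=(y',y'')\in\rr^k\times\rr^{d-1-k}$ let $\Theta(y):=(\max\{|y_1|,|y''|\},y_2,\dots,y_k)$. For $|x_d|<1$ let $\Xi(x):=\Theta(x'/(1-|x_d|))$. The sets
$$\Omega_n:=\{x:\ -1<x_d<1-1/n,\ \Xi(x)\in D\}$$
are equibounded, and after a change of scale and origin we may assume that they lie well inside $\Omega$. They satisfy ({\bf R}), because $\{\Theta\notin D\}$ is a union of convex sets with nonempty interior. Along a subsequence ({\bf S}) holds and $F_n$ has a $\Gamma$-limit $F$.

Let $u_i:=\gamma_i\circ\Xi$ and $w_n(x):=Z(\Xi(x),n(1-x_d))$, extended by $0$ for $|x_d|\geq1$. The gradients of these maps are bounded by $C/(1-|x_d|)$ and supported in $\{|x'|\le C(1-|x_d|)\}$. Since $p<d$, they are bounded in $L^p$. The maps $w_n$ are admissible and converge to $u_1+u_2$. Hence $F(u_1+u_2)<+\infty$. As $|u_1||u_2|=0$, it suffices to prove that $F(u_1)=+\infty$.

Suppose that $v_n\to u_1$ with bounded energy. For $y'\in D$, $|y''|<1$ and $0<s<1$ set
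$$W_n(y',y'',s):=v_n((1-s)y,s).$$
This map vanishes for $s>1-1/n$ and has zero trace for $y'\in\partial D$. We extend it by $0$ to $y'\in\rr^k$. It converges in $L^p_{\rm loc}$ to $\gamma_1(y')$.

For a.e.\ $y''$, the map $W_n(\cdot,y'',\cdot)$ is of class $W^{1,p}$ in $k+1\le p$ variables. By Poincar\'e's inequality, the distance from $N$ of its mollifications tends to $0$ locally uniformly, as in \cite{SU}. Their projections on $N$ are continuous and vanish for $s$ near $1$, so their slices $\{s={\rm const}\}$ are null-homotopic. Since $p>k$, along a subsequence these slices converge uniformly for a.e.\ $s$. Thus $W_n(\cdot,y'',s)$ is null-homotopic for all $n$ and a.e.\ $(y'',s)$.

By Fatou's lemma we can fix such a pair $(y'',s)$ and a subsequence along which $W_n(\cdot,y'',s)$ is bounded in $W^{1,p}(\rr^k)$ and converges to $\gamma_1$. The convergence is uniform. So $\gamma_1$ is null-homotopic, a contradiction.

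\medskip\noindent{\bf Step 5 (necessity, nonlocal case).} Take the sets $\Omega_n$ of Step 3 or Step 4, with the norm $\|\cdot\|$ induced by $\rho$. Let $F_n^\e$ and $S_n^\e$ be the nonlocal functionals on $\Omega_n$ with range $\e$. For fixed $n$ they $\Gamma$-converge to the local ones as $\e\to0$, by Lemma \ref{small} and (C2). Sequences with bounded energy and bounded $L^p$ norm are relatively compact \cite[Theorem 4.2]{AABPT}. Therefore the Moreau--Yosida transforms
$$\inf_w\{F_n^\e(w)+j\|w-u\|_{L^p}\},\qquad j\in\mathbb N,$$
converge to those of $F_n$, and the same holds for $S_n^\e$.

Choose $\e_n<1/n$ such that both errors are below $1/n$ for $j\le n$ and for the first $n$ terms $u$ of fixed dense sequences. The transforms are $j$-Lipschitz, and their limits determine the $\Gamma$-limits \cite[Theorem 9.5]{DM}. So $F_n^{\e_n}$ and $S_n^{\e_n}$ have the same $\Gamma$-limits as $F_n$ and $S_n$. \qed

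\begin{remark}
Propositions \ref{lower} and \ref{uppertarget} do not use the integral form of the scalar limit. Under condition (i) of Theorem \ref{th:all}, if $S_n$ $\Gamma$-converges to any functional $S$, then $F_n$ $\Gamma$-converges to $\cE_0(u)+S(h_u)-\cE_0(h_u)$. This applies to a subsequence of any sequence of ranges $\e_n\to0$ and measurable sets $\Omega_n$.
\end{remark}

\section{Thin fibres: proof of Theorem \ref{th:fibres}}

We first compare the nonlocal energy with a Ginzburg--Landau energy. For the relation between the two at the vortex scaling see \cite{Sol}. Let $\chi$ be a smooth radial mollifier supported in $B_1$.

\begin{lemma}\label{GL}
For every $\eta>0$ there are $L,C_\eta>0$ with the following property. Let $u:\rr^3\to S^1$ equal $1$ outside a bounded set, and put $v:=u*\chi_{L\e_n}$ and $\bar\e_n:=C_\eta\e_n$. Then
$$\int_{\rr^3}g_n(v)\,dx\le(1+2\eta)\,\cE_{\e_n}(u),\qquad g_n(v):=|\nabla v|^2+\frac{(1-|v|^2)^2}{2\bar\e_n^2}.$$
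\end{lemma}

\begin{proof}
Replacing $\dN$ by the Euclidean distance lowers $\cE_\e$. The result is a quadratic form in $u-1$ with Fourier symbol $\e^{-2}M(\e\zeta)$, where $M(\zeta)=\int\rho(\xi)|e^{i\zeta\cdot\xi}-1|^2d\xi$. We have $M(\zeta)/|\zeta|^2\to1$ as $\zeta\to0$, and $M(\zeta)\geq c\min\{1,|\zeta|^2\}$. Hence, for large $L$,
$$|\zeta|^2|\hat\chi(L\zeta)|^2\le(1+\eta)M(\zeta),\qquad1-|\hat\chi(L\zeta)|^2\le C(L)M(\zeta).$$
The first inequality controls the gradient term. The second controls the potential, because $\int(1-|v|^2)^2\le\int(1-|v|^2)=\int(|u-1|^2-|v-1|^2)$.
\end{proof}

We use the ball construction of Jerrard and Sandier in the following form \cite[Theorem 4.1]{SS}. Let $R\subset\rr^2$ be open, $R'\subset\subset R$, and $\int_Rg_n(W_n)\le C|\log\bar\e_n|$. Then there are finitely many disjoint closed balls in $R$, of total radius $o(1)$, outside which $|W_n|\geq1-o(1)$ on $R'$. The degrees $d_j$ of $W_n$ on their boundaries satisfy $D_n:=\sum_j|d_j|\le C$, and the balls carry energy at least $(2\pi-o(1))D_n|\log\bar\e_n|$.

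The next lemma estimates the energy in a half-plane bounded by the axis of a fibre.

\begin{lemma}\label{planar}
Let $c\,\delta_n\le s_n\le\delta_n$ and $r_n':=r_n-L\e_n$. Let $W_n:[0,s_n]\times\rr\to\mathbb C$ be smooth, with $|W_n|\le1$, and with $W_n(s,z)=1$ if $s\le r'_n$ or $\dist(z,[0,1])\geq L\e_n$. Assume that $\int g_n(W_n)(s_n,z)\,dz\le C$ and that $W_n(s_n,\cdot)-e^{i\vartheta}\to0$ in $L^2(\rr)$, with $\vartheta\in H_0^1(0,1)$. Then
$$\liminf_nJ_n\geq\Phi_\kappa(\vartheta),\qquad J_n:=\frac{2\pi}{\delta_n^2}\int_\rr\int_0^{s_n}g_n(W_n)\,s\,ds\,dz .$$
\end{lemma}

\begin{proof}
We may assume $J_n\le C$. The traces $W_n(s_n,\cdot)$ converge uniformly. Their continuous phases $\vartheta_n$, normalized to vanish at $-\infty$, converge uniformly to $\vartheta$.

Suppose that $|W_n(\cdot,z)|\geq1-o(1)$, and let $\Delta_n(z)$ be the increment of the phase along $[0,s_n]\times\{z\}$. By the Cauchy--Schwarz inequality and \eqref{scales},
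\begin{equation}\label{radial}
\frac{2\pi}{\delta_n^2}\int_0^{s_n}|\partial_sW_n|^2s\,ds\geq(1-o(1))\frac{2\pi\,\Delta_n(z)^2}{\delta_n^2\log(s_n/r'_n)}=(\beta-o(1))\,\Delta_n(z)^2 .
\end{equation}

\noindent{\bf Case $\kappa=0$.} Fix $z$ and a subsequence along which $\delta_n^{-2}\int g_n(W_n)\,s\,ds$ is bounded. Then
$$\int_0^{s_n}(1-|W_n|^2)\,\big|\partial_s|W_n|\big|\,ds\le C\bar\e_n\int_0^{s_n}g_n(W_n)\,ds\le C\,\frac{\bar\e_n\delta_n^2}{r_n}\to0 .$$
So $|W_n(\cdot,z)|\to1$ uniformly and \eqref{radial} applies, with $\Delta_n(z)\in\vartheta_n(z)+2\pi\ZZ$. Fatou's lemma gives $\liminf_nJ_n\geq\beta\int_0^1\dist(\vartheta,2\pi\ZZ)^2dz=\Phi_0(\vartheta)$.

\smallskip\noindent{\bf Case $\kappa>0$.} Extend $W_n$ by $1$ for $s<0$ and by $W_n(s_n,z)$ for $s>s_n$. Its unweighted energy in $(-1,1)\times(-1,2)$ is at most $C\delta_n^2/r_n+C\le C|\log\bar\e_n|$. We apply the ball construction with $R'=[-\frac12,\frac12]\times[-\frac12,\frac32]$. We may discard the balls not meeting $[0,s_n]\times[-L\e_n,1+L\e_n]$, since $|W_n|\to1$ uniformly outside this rectangle.

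Let $I_n$ be the projection of the balls on the $z$-axis, so that $|I_n|\to0$. Let $k_n(z)$ be the sum of the degrees of the balls with centre below height $z$. For $z\notin I_n$, the degree on the boundary of $[-\frac12,\frac12]\times[-\frac12,z]$ gives
$$\Delta_n(z)=\vartheta_n(z)-2\pi k_n(z).$$
Taking $z=3/2$ shows that $\sum_jd_j=0$ for large $n$. Hence $|k_n|\le C$ and ${\rm Var}(k_n\chi_{(0,1)};\rr)\le D_n$.

The energy density vanishes for $s<r_n'$, and the extension carries bounded energy. So the balls contribute at least $(1-o(1))\kappa_nD_n-o(1)$ to $J_n$. Adding \eqref{radial} for $z\in(0,1)\setminus I_n$, we obtain
$$J_n\geq\beta\int_0^1|\vartheta-2\pi k_n|^2dz+(1-o(1))\kappa_nD_n-o(1).$$
This proves the claim if $\kappa<+\infty$. If $\kappa=+\infty$ it forces $D_n=0$ for large $n$, and the claim follows again.
\end{proof}

\noindent{\bf Lower bound.} Let $u_n\to u$ with bounded energy. By Lemma \ref{small} and the lifting theorem, $u=e^{i\theta}$ with $\theta\in H^1_0(\Omega)$. Let $v_n$ be given by Lemma \ref{GL}. We pass to a subsequence along which $F_n(u_n)$ tends to its lower limit and $v_n(x',\cdot)-u(x',\cdot)\to0$ in $L^2$ for a.e.\ $x'$.

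Fix $0<\lambda<1/2$ and set
$$T_n:=\{x:\ \dist(x',\delta_n\ZZ^2)<\lambda\delta_n\},\qquad A_n:=\{x':\ \lambda\delta_n/2<\dist(x',\delta_n\ZZ^2)<\lambda\delta_n\}.$$
We have $\nabla v_n\rightharpoonup\nabla u$ and $\int_{T_n}|\nabla u|^2\to\pi\lambda^2\int|\nabla u|^2$. Integrating $|\nabla v_n|^2\geq2\nabla v_n\cdot\nabla u-|\nabla u|^2$ outside $T_n$ gives
\begin{equation}\label{bulk}
\liminf_n\int_{\rr^3\setminus T_n}|\nabla v_n|^2dx\geq\int_\Omega|\nabla\theta|^2dx-C\lambda .
\end{equation}

For $x'\in A_n$, let $W_n$ be the restriction of $v_n$ to the vertical strip joining the nearest axis to $\{x'\}\times\rr$. Let $J_n(x')$ be the corresponding quantity in Lemma \ref{planar}. Put
$$j_n(x'):=\int g_n(v_n)(x',z)\,dz,\qquad\Phi(x'):=\Phi_\kappa(\theta(x',\cdot)).$$
The area fraction of $A_n$ is $c_\lambda=\frac34\pi\lambda^2$. Cylindrical coordinates give $c_\lambda^{-1}\int_{A_n}J_n\,dx'\le\int_{T_n}g_n(v_n)\,dx$.

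Let $t>0$. For a.e.\ $x'$, Lemma \ref{planar} applies along every subsequence for which $x'\in A_n$ and $j_n(x')$ is bounded. Hence $\chi_{A_n}(\Phi-J_n-tj_n)^+\to0$ a.e. The convergence holds also in $L^1$, since $\Phi\le\beta\int_0^1\theta^2dz$. Now $c_\lambda^{-1}\int_{A_n}\Phi\to\int_A\Phi$ and $\int j_n\le C$. Letting $n\to\infty$ and then $t\to0$, we get
$$\liminf_n\int_{T_n}g_n(v_n)\,dx\geq\int_A\Phi\,dx'.$$
We add \eqref{bulk}, use Lemma \ref{GL}, and let $\lambda,\eta\to0$.

\medskip\noindent{\bf Upper bound.} The function $\Phi_\kappa^{1/2}$ is Lipschitz on $L^2(0,1)$. By density we may therefore assume $\theta\in C_c^\infty(\Omega)$. Fix $0<\eta<1$. By uniform continuity there is a finite family of step functions which contains, for each $x'$, an $\eta$-minimizer of $\Phi_\kappa(\theta(x',\cdot))$. By splitting and moving jumps, we may assume that all jumps have size one and lie in $(0,1)$. For $i\in\ZZ^2$ let $k_i$ be the function chosen for $x'=\delta_ni$. We take $k_i=0$ if $\theta(\delta_ni,\cdot)=0$ or if $\kappa=+\infty$.

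Put $R_n:=\delta_n^3$ and, near the $i$-th fibre, $s:=|x'-\delta_ni|$. Outside the tubes $\{s<R_n\}$ set $u_n:=e^{i\theta}$. For $3r_n\le s\le R_n$, let $u_n$ have phase
$$(1-w_n)\theta+2\pi w_n\bar k_i,\qquad w_n(s):=\frac{\log(R_n/s)}{\log(R_n/3r_n)},\qquad\bar k_i(s,z):=\frac1{2s}\int_{z-s}^{z+s}k_i .$$
The gradient of the phase is $(1-w_n)\nabla\theta+2\pi w_n\nabla\bar k_i+(2\pi\bar k_i-\theta)\nabla w_n$. The first term tends to $0$ in $L^2$ on the union of the tubes. So does the second: $|\nabla\bar k_i|\le C/s$, and it vanishes unless $z$ is within $s$ of a jump, so its total energy is at most $CR_n\delta_n^{-2}$. In each tube the energy of the third term is
$$\delta_n^2\Big(\beta\int_0^1|\theta(\delta_ni,z)-2\pi k_i|^2dz+o(1)\Big).$$

To define $u_n$ for $s<3r_n$, fix a map $W:[0,3]\times[-3,3]\to S^1$ as follows. It equals $1$ for $s\le1$ and for $z=\pm3$, and has phase $2\pi(z+3)/6$ for $s=3$. It is the standard vortex of degree one near $(1+\eta,0)$, and is Lipschitz away from that point. Within distance $3r_n$ in $z$ of a jump $z_j$ of $k_i$, let $u_n$ be $W(s/r_n,(z-z_j)/r_n)$ or its conjugate, according to the sign of the jump. Elsewhere in $\{s<3r_n\}$ set $u_n:=1$.

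The maps $u_n$ are admissible, converge to $u$, and are locally Lipschitz outside $O(\delta_n^{-2})$ circles of radius $(1+\eta)r_n$. The pairs with $x$ within $2\e_n$ of a circle contribute at most $Cr_n$ per circle to $\cE_{\e_n}(u_n)$. As in Lemma \ref{small}(i), the other pairs are controlled by the integral of $|\nabla u_n|^2$ outside the $\e_n$-neighbourhood of the circles. In $\{s<3r_n\}$ each jump contributes to this integral at most
$$4\pi^2(1+\eta)\,r_n\log(r_n/\e_n)+C(\eta)r_n\le\delta_n^2\big((1+\eta)\kappa_n+o(1)\big).$$
Summing over the fibres gives a Riemann sum, and
$$\limsup_nF_n(u_n)\le\int_\Omega|\nabla\theta|^2dx+(1+\eta)\int_A\big(\Phi_\kappa(\theta(x',\cdot))+\eta\big)\,dx'.$$
We let $\eta\to0$. \qed

\medskip
The table lists the three regimes of Theorem \ref{th:fibres}. All of them lie within $\e_n\ll r_n$.

\begin{center}
\renewcommand\arraystretch{1.6}
\begin{tabular}{|c|c|l|}
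\hline
Regime&Strange term&Description\\\hline
$\kappa=0$&$\beta\int_\Omega{\rm d}_{S^1}(u,1)^2\,dx$&local, as in \eqref{expected}\\\hline
$0<\kappa<+\infty$&$\int_A\Phi_\kappa(\theta(x',\cdot))\,dx'$&nonlocal, jumps of $k$ cost $\kappa$\\\hline
$\kappa=+\infty$&$\beta\int_\Omega\theta^2\,dx$&nonlocal in $u$, as in Theorem \ref{th:cover}\\\hline
\end{tabular}
\end{center}

\end{document}
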